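\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hrob}{\underline{h}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $C^0$-robust Denvir--MacKay theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves, Dahinden, Meiwes and Merlin proved that a contractible closed geodesic on the $2$-torus forces explicit lower bounds on topological entropy, and that these bounds survive $C^0$-small changes of the metric. We give a short elementary proof of their theorem. We minimize length in the classes of a group in which the geodesic has finite order. One compactness argument then keeps all minimizers, for all nearby metrics, away from the geodesic.

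The proof does not distinguish degenerate from non-degenerate geodesics. It gives for every metric the constants originally stated for bumpy metrics, and it improves the bound in terms of area.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context}

This paper concerns the topological entropy $\htop(g)$ of the geodesic flow of a smooth Riemannian metric $g$ on the torus $T^2=\R^2/\Z^2$.

\emph{The $C^0$ distance.} For two metrics on a closed surface, $d_{C^0}(g,g')$ is the least $\kappa\geq0$ such that $e^{-\kappa}g\leq g'\leq e^{\kappa}g$. This distance controls the lengths of curves, up to the factor $e^{\kappa/2}$. It gives no control of the geodesic equation, and a closed geodesic can disappear under an arbitrarily small perturbation.

\emph{Forcing by a contractible geodesic.} Flat tori have zero entropy. In contrast, Denvir and MacKay \cite{DM} showed that a torus with a contractible closed geodesic has positive entropy. Alves, Dahinden, Meiwes and Merlin \cite[Theorem 5]{ADMM} strengthened this to two explicit lower bounds that hold on a whole $C^0$-neighbourhood of the metric.

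Their proof begins by finding a contractible closed geodesic of the perturbed metric. This takes a Morse--Bott minimax argument when the original metric is bumpy, and a second construction, with worse constants, when it is not. The geodesic is then made simple by the curve shortening flow, and closed geodesics in its complement are counted. The area bound also relies on Hartman's theorem on equidistant curves. None of these steps is needed below.

\subsection{Results, strategy and layout of the paper}

\begin{definition}
For a metric $g_0$ on a closed surface put
\[
\hrob(g_0)=\sup_{\epsilon>0}\ \inf\{\htop(g)\mid d_{C^0}(g,g_0)<\epsilon\}.
\]
The entropy of $g_0$ is \emph{robust} if $\hrob(g_0)>0$. On $T^2$ we also put $D(g_0)=\exp d_{C^0}(g_{\rm flat},g_0)$, where $g_{\rm flat}$ is induced by the Euclidean metric.
\end{definition}

\begin{theorem}\label{thm:main}
Let $g_0$ be a metric on $T^2$ that has a contractible closed geodesic of length $\ell$. Write $D=D(g_0)$ and $A=\area_{g_0}(T^2)$. Then
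\begin{enumerate}
\item $\displaystyle \hrob(g_0)\geq\frac{\log 3}{N\sqrt D}$, where $N=\big\lfloor \tfrac12\sqrt D\,\ell\big\rfloor+1$;
\smallskip
\item $\displaystyle \hrob(g_0)\geq\frac{\log 2}{\max\{2\sqrt A,\ \ell\}}$.
\end{enumerate}
\end{theorem}

This contains the theorem of Alves, Dahinden, Meiwes and Merlin at full strength.

\begin{corollary}[{\cite[Theorem 5]{ADMM}}]
In the situation of Theorem~\ref{thm:main}, the entropy of $g_0$ is robust. More precisely, put $\Lambda=L=\ell$ if $g_0$ is bumpy, and put $\Lambda=2(\ell+\sqrt D)$ and $L=\max\{4\sqrt{4A+\ell^2},3\ell\}$ in general. For each $\delta>0$, all metrics $g$ in some $C^0$-neighbourhood of $g_0$ satisfy
\[
\htop(g)>\frac{\log 3}{\big\lceil \frac12\sqrt D\,\Lambda+\delta\big\rceil\sqrt{D+\delta}}
\qquad\text{and}\qquad
\htop(g)>\min\Big\{\frac1{\sqrt{4A+L^2}},\frac{2}{3L}\Big\}\log 2 .
\]
\end{corollary}

\begin{proof}
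For any $\Lambda,L\geq\ell$ we have $N\leq\lceil\frac12\sqrt D\,\Lambda+\delta\rceil$ and $\max\{2\sqrt A,\ell\}<\sqrt{4A+L^2}$. Hence both right-hand sides are strictly smaller than $\hrob(g_0)$.
\end{proof}

In particular $\Lambda=L=\ell$ is allowed for every metric. Also, $A\leq1$ and $\ell\leq 1$ imply $\htop(g_0)\geq\frac12\log2$, where \cite[Corollary 6]{ADMM} states $\frac1{20}$.

The strategy is to keep the given $g_0$-geodesic $\gamma$ as an obstacle, although it need not be a geodesic of the perturbed metric $g$. A $g$-shortest loop in the complement of $\gamma$ is a $g$-geodesic, provided that minimizing sequences stay away from $\gamma$. If $g$ is close to $g_0$, they can only come near $\gamma$ by following it for many turns. A homotopy class may force them to do so. We therefore prescribe the class only in a quotient group in which $\gamma^m$ is trivial. There, $m$ turns can be deleted without changing the class, so an almost shortest loop never makes them.

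Section~\ref{sec:finite} carries this out and shows that $\hrob(g_0)$ is at least the growth rate of the quotient. Section~\ref{sec:torus} estimates this growth rate in two ways, using the metric $g_0$ only. Apart from standard facts about geodesics, entropy and plane topology, we use the Arzel\`a--Ascoli theorem, Sard's theorem, the coarea formula and, for item (1) only, the basic theorem on small cancellation groups.

\subsection{Related developments}

The closest work is \cite{ADMM}, and several ideas are taken from its Section 2. These are the square of side $N$ in item (1) and, in item (2), the two loops built from a shortest arc and two boundary arcs, their shortening along equidistant curves, and the use of an intermediate translate when lifts overlap. The tangency argument in Lemma~\ref{lem:repel} appears there for one fixed homotopy class. What we add is the passage to a quotient, which makes that argument uniform over all classes and all nearby metrics. The other theorems of \cite{ADMM}, on hyperbolic one-holed tori, ribbons and retractable necks, are not treated here.

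Minimizing in the complement of a geodesic goes back to \cite{DM}, and the step from minimizers to entropy is Manning's argument \cite{Manning}. The convexity in Lemma~\ref{lem:convex} is well known, compare \cite{CKMS}. Our quotients are deck groups of branched covers; such covers are a classical tool in the $n$-centre problem, see \cite{BK}. The growth estimate in Subsection~\ref{subsec:square}, which we prove directly, is an instance of a result of Shukhov \cite{Shukhov}.

Alves, Dahinden, Meiwes and Pirnapasov \cite{ADMP} later proved that $\htop$ is $C^0$ lower semi-continuous at bumpy metrics on closed orientable surfaces, and that on $T^2$ it is robust wherever it is positive. Together with \cite{DM}, this gives a second proof of the qualitative statement, by way of holomorphic curves. Alves and Mazzucchelli \cite{AM} study the $C^0$-persistence of links of closed geodesics by curve shortening, and \cite{AMPS} extends the Denvir--MacKay theorem to Reeb flows. Finally, by a theorem of Petrunin \cite{Petrunin}, the hypothesis of Theorem~\ref{thm:main} holds exactly when the torus has no geodesic foliation. We use none of these results.

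\subsection{Setup and Definitions}

\subsubsection*{Entropy}
Give the unit tangent bundle of a closed surface $(Q,g)$ a distance that dominates the $g$-distance between foot points. Let $s_g(T,\eta)$ be the largest size of a set of unit vectors any two of which have orbits more than $\eta$ apart at some time in $[0,T]$. Then
\[
\htop(g)=\sup_{\eta>0}\ \limsup_{T\to\infty}\frac1T\log s_g(T,\eta).
\]
Lifting $g$ to a finite cover does not change $\htop(g)$, see \cite[Theorem 17]{Bowen}. Neither does pulling $g$ back by a diffeomorphism, so robustness for $d_{C^0}$ is the same as robustness for the Riemannian Banach--Mazur distance considered in \cite{ADMM}.

\subsubsection*{Length and area}
Lengths $l$, distances, areas and geodesics refer to $g_0$, or to its lift to a cover, unless another metric is indicated. Closed geodesics are non-constant. The reverse of a path $\beta$ is $\overline\beta$.

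\subsection*{A preliminary convexity lemma}

\begin{lemma}\label{lem:convex}
Let $Z$ be the image of a closed geodesic $\gamma$ of a closed surface $(Q,g_0)$.
\begin{enumerate}
\item[(a)] Suppose that a geodesic, defined on an open interval, meets $Z$ and is a locally uniform limit of paths in $Q\setminus Z$. Then it runs along $\gamma$.
\item[(b)] A path in $Q\setminus Z$ of length less than $\inj(g_0)$ is homotopic in $Q\setminus Z$, with fixed endpoints, to the shortest segment of $Q$ between its endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A transverse crossing of two arcs on a surface cannot be removed by a uniformly small perturbation. So the geodesic is tangent to $\gamma$, and therefore runs along it.

(b) Let $c\colon[0,1]\to Q\setminus Z$ be the path and $\sigma_t$ the shortest segment from $c(0)$ to $c(t)$. It depends continuously on $t$. If some $\sigma_t$ met $Z$, then by (a) the first such segment would lie in $Z$, although $c(0)\notin Z$. So the paths $\sigma_t\cdot c|_{[t,1]}$ avoid $Z$ and give the homotopy.
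\end{proof}

\section{Robustness from a geodesic of finite order}\label{sec:finite}

In this section $(Q,g_0)$ is a closed surface and $\gamma$ is a prime closed geodesic with length $\ell$ and image $Z$. It may be degenerate and may have self-intersections.

\begin{assumption}\label{ass}
The points $x$ and $p$ lie in different components of $Q\setminus Z$. The group $G$ is a quotient of $\pi_1(Q\setminus\{p\},x)$ in which the conjugacy class of $\gamma^m$ is trivial for some $m\geq1$.
\end{assumption}

Let $\Omega$ be the component of $Q\setminus Z$ that contains $x$. An \emph{admissible loop} is a Lipschitz loop $c$ in $\Omega$ based at $x$. It avoids $p$, so it has a class $[c]\in G$. For a metric $g$ and $\xi\in G$ define
\[
|\xi|_g=\inf\{l_g(c)\mid c\text{ admissible},\ [c]=\xi\},\qquad
\omega(G,g)=\limsup_{T\to\infty}\frac1T\log\#\{\xi\in G\mid |\xi|_g\leq T\},
\]
where $\inf\emptyset=\infty$.

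\begin{proposition}\label{prop:growth}
Under Assumption~\ref{ass} we have $\hrob(g_0)\geq\omega(G,g_0)$.
\end{proposition}

The main point is the following lemma, in which $\epsilon$ does not depend on the class of the loop.

\begin{lemma}\label{lem:repel}
There is $\epsilon>0$ with the following property. If $d_{C^0}(g,g_0)<\epsilon$ and $c$ is an admissible loop with $l_g(c)<|[c]|_g+\epsilon$, then $c$ stays at distance at least $\epsilon$ from $Z$.
\end{lemma}

\begin{proof}
Otherwise, for each $n$ there are a metric $g_n$ and a loop $c_n$ that violate the statement with $\epsilon=1/n$. Suppose that a subarc $\alpha$ of $c_n$ can be replaced by a path $\beta$ in $\Omega$ without changing $[c_n]$. Then $l_{g_n}(\alpha)\leq l_{g_n}(\beta)+1/n$, and hence
\begin{equation}\label{eq:shortcut}
l(\alpha)\leq e^{1/n}\big(l(\beta)+1/n\big).
\end{equation}

{\bf Step 1: The loops follow $\gamma$.}
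Parametrize $c_n$ by $g_0$-arc length on an interval $[s_n^-,s_n^+]\ni0$ so that $\dist(c_n(0),Z)<1/n$, and extend it to $\R$ by the constant $x$. After passing to a subsequence, $c_n$ converges locally uniformly to a $1$-Lipschitz map $c\colon\R\to Q$ with $c(0)\in Z$, and $s_n^\pm\to s^\pm\in[-\infty,\infty]$. Since $x\notin Z$, we have $s^-<0<s^+$.

Let $s^-<s<t<s^+$ with $t-s<\inj(g_0)$. By Lemma~\ref{lem:convex}(b), for large $n$ we may apply \eqref{eq:shortcut} to $\alpha=c_n|_{[s,t]}$ and the shortest segment $\beta$ between its endpoints. In the limit we get $t-s\leq\dist(c(s),c(t))$. So $c$ is a unit speed geodesic on $(s^-,s^+)$, and by Lemma~\ref{lem:convex}(a) it runs along $\gamma$. If $s^+$ or $s^-$ were finite, $c$ would take the value $x\notin Z$ there. Hence $c$ runs along $\gamma$ for all time.

{\bf Step 2: Deleting turns.}
Choose $t_0$ such that $c(t_0)$ is not one of the finitely many self-intersection points of $\gamma$. Choose a small disc $B$ around $c(t_0)$, with $p\notin B$, that is cut by $Z$ into two halves. We take it so small that any two points of one half are joined in that half by a path of length at most $\ell/2$.

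For large $n$ the three points $c_n(t_0)$, $c_n(t_0+m\ell)$ and $c_n(t_0+2m\ell)$ lie in $B\setminus Z$, so two of them lie in the same half. Let $\alpha$ be the arc of $c_n$ between the two corresponding times. Join its endpoints in that half by a path $\beta$ with $l(\beta)\leq\ell/2$; this path lies in $\Omega$.

The arc $\alpha$ is uniformly close to $\gamma^{\pm m}$ or $\gamma^{\pm2m}$, and $\beta$ lies in the disc $B$. So for large $n$ the loop $\alpha\cdot\overline\beta$ is freely homotopic in $Q\setminus\{p\}$ to this iterate of $\gamma$, which is trivial in $G$. Replacing $\alpha$ by $\beta$ therefore does not change $[c_n]$. Now \eqref{eq:shortcut} gives $\ell\leq e^{1/n}(\ell/2+1/n)$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Take $\epsilon$ from Lemma~\ref{lem:repel} and fix $g$ with $d_{C^0}(g,g_0)<\epsilon$. The set $K=\{q\in\Omega\mid\dist(q,Z)\geq\epsilon\}$ is compact. Choose $\eta>0$ smaller than $\inj(g)$ and $\dist_g(K,Z)$. Two admissible loops in $K$ that are pointwise within $g$-distance $\eta$ have the same class, since short $g$-segments give a homotopy in $\Omega$.

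{\bf Step 1: A geodesic in each class.}
Let $\xi\neq1$ and $|\xi|_g<\infty$. By Lemma~\ref{lem:repel}, a minimizing sequence for $|\xi|_g$ eventually lies in $K$. By the Arzel\`a--Ascoli theorem and the lower semi-continuity of length, the infimum is attained by a loop $c_\xi$ in $K$. Since $\Omega$ is open, $c_\xi$ is locally shortest. So it is a $g$-geodesic from $x$ to $x$, which we parametrize with unit speed.

{\bf Step 2: These geodesics are separated.}
Let $\tau=|\xi|_g$ and $\tau'=|\xi'|_g$ satisfy $\tau\leq\tau'\leq\tau+\eta$ and $\tau'\leq T$. Suppose that the orbits of $\dot c_\xi(0)$ and $\dot c_{\xi'}(0)$ stay within distance $\eta$ during $[0,T]$. Extend the loop $c_\xi$ by letting it rest at $x$ during $[\tau,\tau']$. During this time $c_{\xi'}$ is within $\eta$ of its endpoint $x$. So the two loops are pointwise within $\eta$, and $\xi=\xi'$.

Dividing $[0,T]$ into intervals of length at most $\eta$, we obtain
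\[
\#\{\xi\in G\mid|\xi|_g\leq T\}\leq 1+\lceil T/\eta\rceil\, s_g(T,\eta).
\]
Hence $\htop(g)\geq\omega(G,g)\geq e^{-d_{C^0}(g,g_0)/2}\,\omega(G,g_0)$, and the proposition follows.
\end{proof}

\section{The robust Denvir--MacKay theorem}\label{sec:torus}

We now prove Theorem~\ref{thm:main}. We may assume that the given geodesic is prime: the underlying prime geodesic is contractible because $\Z^2$ has no torsion, and decreasing $\ell$ can only improve the bounds. Let $C\subset\R^2$ be the image of a lift. Its self-intersections are transverse, so $C$ is a finite connected plane graph of total length $\ell$ whose vertices have even degree. Fix a point $p$ in a bounded face of $C$.

An \emph{enclosure} is a compact disc $\Delta\subset\R^2$ with piecewise smooth boundary that contains $C$, and hence $p$, in its interior. Suppose that we are given an enclosure $\Delta$, a point $x\in\partial\Delta$, and a subgroup $\Gamma\subset\Z^2$ of finite index such that the $\Gamma$-translates of $\Delta$ have pairwise disjoint interiors. Project everything to the finite cover $Q=\R^2/\Gamma$ of $T^2$. The interior of $\Delta$ embeds in $Q$ and misses the image of $\partial\Delta$. So $C$ becomes a closed geodesic $\gamma$ that separates $p$ from $x$. Let $\mu$ be the positively oriented loop $\partial\Delta$ and put
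\[
G_m=\pi_1(Q\setminus\{p\},x)\big/\langle\!\langle\mu^m\rangle\!\rangle .
\]
Every loop in $\Delta\setminus\{p\}$ is freely homotopic there to a power of $\mu$, so $\gamma^m$ is trivial in $G_m$. Thus Assumption~\ref{ass} holds. Lifting metrics to $Q$ preserves $d_{C^0}$ and $\htop$, so Proposition~\ref{prop:growth} gives
\begin{equation}\label{eq:criterion}
\hrob(g_0)\geq\omega(G_m,g_0)\qquad\text{for all }m\geq1 .
\end{equation}
Note that a piecewise smooth path from $x$ to a point of $x+\Gamma$ projects to an admissible loop if it avoids the interiors of all $\Gamma$-translates of $\Delta$.

\subsection{Proof of item (1) of Theorem~\ref{thm:main}}\label{subsec:square}

We use the following classical theorem of Dehn and Greendlinger.

\begin{theorem*}[{\cite[Chapter V, Theorem 4.4]{LS}}]
Let $\mathcal R$ be a set of cyclically reduced words in a free group, closed under inversion and cyclic permutation. Suppose that every common initial segment of two distinct words $r,r'\in\mathcal R$ has length less than $|r|/6$. Then every non-empty reduced word in the normal closure of $\mathcal R$ contains a subword of some $r\in\mathcal R$ of length greater than $|r|/2$.
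\end{theorem*}

{\bf Step 1: A square enclosure.}
The closed curve $C$ has Euclidean length at most $\sqrt D\,\ell<2N$, so its width and height are less than $N$. Take for $\Delta$ an axis-parallel square of side $N$ with $C$ in its interior, for $x$ its lower left corner, and $\Gamma=N\Z^2$. The horizontal and vertical sides project to admissible loops $a$ and $b$ of length at most $N\sqrt D$, and
\[
G_m=\langle a,b\mid (aba^{-1}b^{-1})^m\rangle .
\]

{\bf Step 2: Counting words.}
Let $m\geq3$. Call a word \emph{alternating} if its letters belong alternately to $\{a^{\pm1}\}$ and $\{b^{\pm1}\}$. The eight cyclic permutations of $(aba^{-1}b^{-1})^{\pm m}$ are alternating, have length $4m$, and begin with eight different pairs of letters. As $1<4m/6$, the theorem applies: a non-empty reduced word that is trivial in $G_m$ has an alternating subword of length greater than $2m$.

A \emph{block} is a reduced word of length $m$ that begins with $aa$ and does not end with $a^{-1}$. There are at least $3^{m-3}$ blocks. A product of $n$ blocks is a reduced word of length $mn$. Each of its subwords of length $m+1$ contains $aa$, so its alternating subwords have length at most $m$.

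Let $w\neq w'$ be two such products. Cancelling their common initial segment turns $w^{-1}w'$ into a non-empty reduced word $s^{-1}s'$, where $s$ and $s'$ are final segments of $w$ and $w'$. Its alternating subwords have length at most $2m$, so $w\neq w'$ in $G_m$.

Thus at least $3^{(m-3)n}$ elements $\xi\in G_m$ satisfy $|\xi|_{g_0}\leq mnN\sqrt D$. By \eqref{eq:criterion},
\[
\hrob(g_0)\geq\frac{m-3}{m}\cdot\frac{\log3}{N\sqrt D}.
\]
Letting $m\to\infty$ proves item (1). \qed

\subsection{Proof of item (2) of Theorem~\ref{thm:main}}

Fix a number $M>\max\{2\sqrt A,\ell\}$. It suffices to show that $\hrob(g_0)\geq(\log2)/M$.

\begin{lemma}\label{lem:enclosure}
There are an enclosure $\Delta$ with $l(\partial\Delta)\leq M$ and a subgroup $\Gamma\subset\Z^2$ of finite index such that the $\Gamma$-translates of $\Delta$ are pairwise disjoint and two of them are at distance at most $M/2$.
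\end{lemma}

\begin{proof}
{\bf Step 1: A short enclosure.}
Since all degrees are even, each edge of $C$ lies on a cycle, and so has the unbounded face on at most one side. Hence the walk around the unbounded face has length at most $\ell<M$. Push this walk slightly into that face, so that it becomes the outer boundary of a thin regular neighbourhood of $C$. It then bounds an enclosure $\Delta_0$ with $l(\partial\Delta_0)\leq M$.

{\bf Step 2: Narrowing the gap.}
We find an enclosure $\Delta$ with
\begin{equation}\label{eq:gap}
l(\partial\Delta)\leq M\qquad\text{and}\qquad \min_{v\in\Z^2\setminus\{0\}}\dist(\Delta,\Delta+v)\leq M/2 .
\end{equation}
Let $2R$ be the value of this minimum for $\Delta_0$. If $R\leq M/4$, take $\Delta=\Delta_0$. Otherwise put
\[
\rho=\dist(\cdot,\Delta_0),\qquad V=\{\rho<R\},\qquad W=\{\rho\leq R-M/4\}.
\]
The set $V$ is disjoint from its other integer translates, so its area is at most $A$. The set $W$ is connected and contains $\Delta_0$. Its distance from one of its other integer translates is at most $2R-2(R-M/4)=M/2$.

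For small $\eta>0$, mollify $\rho$ to a smooth function $f$ with $|f-\rho|<\eta$ and $|\nabla f|\leq1+\eta$. For $t$ in the interval $J=(R-M/4+\eta,\,R-\eta)$ we have $W\subset\{f<t\}$ and $\{f\leq t\}\subset V$. Since $A<M^2/4$, the coarea formula gives, for $\eta$ small enough,
\[
\int_J l\big(f^{-1}(t)\big)\,dt\leq\int_V|\nabla f|\leq(1+\eta)A<M(M/4-2\eta)=M\,|J| .
\]
By Sard's theorem there is a regular value $t\in J$ with $l(f^{-1}(t))\leq M$. Take the component of the compact planar surface $\{f\leq t\}$ that contains $W$, and fill in its holes. The result is an enclosure $\Delta\supset W$ that satisfies \eqref{eq:gap}.

{\bf Step 3: Removing overlaps.}
If the integer translates of $\Delta$ are pairwise disjoint, take $\Gamma=\Z^2$. Otherwise choose $z\in\Z^2\setminus\{0\}$ of greatest Euclidean norm such that $\Delta+z$ meets $\Delta$. Let $\Gamma$ be generated by $2z$ and its rotation through a right angle. All non-zero vectors of $\Gamma$ are longer than $z$, so the $\Gamma$-translates of $\Delta$ are pairwise disjoint.

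The disc $\Delta+z$ meets both $\Delta$ and $\Delta+2z$. It contains neither, because a non-empty compact set contains no non-trivial translate of itself. So its boundary, a closed curve of length at most $M$, meets both. Hence $\dist(\Delta,\Delta+2z)\leq M/2$.
\end{proof}

\begin{proof}[Proof of item (2)]
Take $\Delta$ and $\Gamma$ from Lemma~\ref{lem:enclosure}. Let $\beta$ be a shortest path among all paths that join two different $\Gamma$-translates of $\Delta$. Then $l(\beta)\leq M/2$, and by minimality $\beta$ avoids the interiors of all these translates. We may assume that it runs from $y\in\partial\Delta$ to $x+v$, where $x\in\partial\Delta$ and $v\in\Gamma\setminus\{0\}$.

Let $\sigma_0$ and $\sigma_1$ be the two arcs of $\partial\Delta$ from $x$ to $y$, labelled so that $\sigma_1\cdot\overline{\sigma_0}=\mu$. One of them is constant if $x=y$. The paths $u_0=\sigma_0\cdot\beta$ and $u_1=\sigma_1\cdot\beta$ run from $x$ to $x+v$, and $l(u_0)+l(u_1)\leq2M$. For $\mathbf i=(i_0,\dots,i_{n-1})\in\{0,1\}^n$, the path
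\[
u_{\mathbf i}=u_{i_0}\cdot(u_{i_1}+v)\cdots\big(u_{i_{n-1}}+(n-1)v\big)
\]
projects to an admissible loop. For complementary sequences the two lengths add up to at most $2nM$. So at least $2^{n-1}$ of these loops have length at most $nM$.

Their classes in $G_2$ are pairwise different. Indeed, suppose that $\mathbf i$ and $\mathbf j$ give the same class. Then the projection of the loop $u_{\mathbf i}\cdot\overline{u_{\mathbf j}}$ is homotopic in $Q\setminus\{p\}$ to a product of conjugates of $\mu^{\pm2}$. Lifting the homotopy, we see that $u_{\mathbf i}\cdot\overline{u_{\mathbf j}}$ has even winding number around each point of $p+\Gamma$. As a $1$-cycle this loop equals $\sum_k(i_k-j_k)(\partial\Delta+kv)$, whose winding number around $p+kv$ is $i_k-j_k$. Hence $\mathbf i=\mathbf j$.

Therefore $\omega(G_2,g_0)\geq(\log2)/M$, and \eqref{eq:criterion} completes the proof.
\end{proof}

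\end{document}
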